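\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
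\newcommand{\HH}{\mathcal{H}}

\title{A classification of boundary $2$-transitive groups on trees with alternating, projective or affine local actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the closed type-preserving automorphism groups of a semiregular tree that are $2$-transitive on its ends, for a class of local actions containing the alternating and symmetric groups treated by Radu together with infinite families of projective and affine groups. The parameters are pairs of subgroups of two explicit virtually abelian profinite groups. A criterion on finite permutation modules decides whether there are countably many groups or continuum many. Both possibilities occur. In particular, the $7$-regular tree carries $2^{\aleph_0}$ pairwise non-isomorphic topologically simple boundary $2$-transitive groups, which answers a question of Caprace and Radu.
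\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be the $(d_0,d_1)$-semiregular tree with $d_0,d_1\geq 3$, and let $\Aut(T)^+$ be its group of type-preserving automorphisms. We write $\HH_T^+$ for the set of closed subgroups of $\Aut(T)^+$ that are $2$-transitive on the set of ends $\partial T$. For a group in $\HH_T^+$, the stabilizer of a vertex of type $t\in\{0,1\}$ induces a $2$-transitive group $F_t$ on the neighbors of that vertex, called the \textbf{local action} of type $t$. In this paper we classify the groups in $\HH_T^+$ for a class of pairs $(F_0,F_1)$ that includes alternating, symmetric, projective and affine groups.

To our knowledge, a classification was previously available in two cases. Radu \cite[Theorem~B]{Radu} treated the case where $d_0,d_1\geq 6$ and $F_t\geq\Alt(d_t)$. He obtained a countable list of groups, each having a simple subgroup of index $1$, $2$ or $4$. Reid \cite[Corollary~1.5]{Reid}, extending results of Burger--Mozes \cite{BM} and Radu, showed that there is only one group when $F_0$ and $F_1$ have perfect point stabilizers. Both cases satisfy our hypotheses.

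Caprace and Radu \cite[\S1]{CR} single out Lie type and affine local actions as open. They also leave open whether a single tree can carry uncountably many isomorphism classes of topologically simple groups in $\HH_T^+$. We show that it can. The uncountable families of compactly generated simple groups in \cite{Smith} and \cite{Ten} are constructed on trees with vertices of infinite degree, so they do not settle this question.

\subsection*{Main results}

Let $F_t$ be a $2$-transitive group on $\Omega_t=\{1,\dots,d_t\}$, and let $F_t(1)$ be the stabilizer of $1$. Put
\[
P_t=[F_t(1),F_t(1)],\qquad D_t=F_t(1)/P_t,\qquad m=|D_0|\,|D_1|.
\]
The groups $D_t$ are written additively.

\begin{definition*}
The pair $(F_0,F_1)$ is \textbf{admissible} if the following hold for $t=0,1$.
\begin{enumerate}[({A}1)]
\item $P_t$ is perfect and transitive on $\Omega_t\setminus\{1\}$.
\item For each prime $p\mid m$ we have $\sum_L\dim L^{P_t}=2$. Here $L$ runs, with multiplicities, over the composition factors of the permutation module $\F_p^{\Omega_t}$ of $F_t$, and $L^{P_t}$ is the space of $P_t$-fixed vectors.
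\end{enumerate}
\end{definition*}

Our main examples are the following groups $F$, in their natural actions:
\begin{enumerate}[(a)]
\item $\Alt(d)\leq F\leq\Sym(d)$ with $d\geq 6$;
\item $\PSL_n(q)\leq F\leq\PGL_n(q)$ with $n\geq 3$ and $(n,q)\neq(3,2),(3,3)$;
\item $\ASL_n(q)\leq F\leq\AGL_n(q)$ with $n\geq 2$ and $(n,q)\neq(2,2),(2,3)$.
\end{enumerate}
A pair taken from this list is admissible provided that each field size $q$ occurring in it is either prime or coprime to $m$ (Proposition~\ref{prop:list}). This covers, for instance, all pairs from (b) and (c) over a common field, and all pairs from the list involving only prime fields.

Fix a legal coloring $i$ of $T$ in the sense of \cite{Radu}: it maps the neighbors of each vertex $v$ of type $t$ bijectively onto $\Omega_t$. For $g\in\Aut(T)^+$, let $\sigma(g,v)\in\Sym(\Omega_t)$ be the permutation sending $i(u)$ to $i(gu)$ for each neighbor $u$ of $v$. The universal group of \cite{BM,Smith} is
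\[
G=\{g\in\Aut(T)^+\mid \sigma(g,v)\in F_t\text{ for each $t$ and each $v$ of type $t$}\}.
\]
Let $\HH(F_0,F_1)$ be the set of $H\in\HH_T^+$ that are contained in $G$ and have local actions $F_0$ and $F_1$. Every group in $\HH_T^+$ with these local actions is conjugate in $\Aut(T)^+$ to a member of $\HH(F_0,F_1)$, by \cite[Lemma~2.12]{Radu}.

We now describe the parameters. Consider the profinite groups
\[
Q_t=D_t\times D_{1-t}\times D_t\times\cdots=D_t\times Q_{1-t},\qquad Q=Q_0\times Q_1,\qquad W_t=Q_{1-t}^{\Omega_t}\rtimes F_t .
\]
The factors of $Q_t$ are numbered from $0$. The product in $W_t$ is $(y;f)(y';f')=(y\circ f'+y';ff')$, and $W_t$ acts on $\Omega_t$ through $F_t$. Define a homomorphism $\pi_t$ from the stabilizer $W_t(1)$ to $Q$ by
\[
\pi_t(y;f)=\Big(\big(fP_t,\ \textstyle\sum_{\omega\neq1}y_\omega\big),\ y_1\Big)\in Q_t\times Q_{1-t}.
\]

\begin{definition*}
A \textbf{datum} is a pair $(E_0,E_1)$ of closed subgroups $E_t\leq W_t$ such that $E_t$ projects onto $F_t$ and $\pi_0(E_0(1))=\pi_1(E_1(1))$. This common image is denoted by $Y$. Two data are \textbf{equivalent} if their components are conjugate in $W_0$ and $W_1$ respectively.
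\end{definition*}

Up to conjugacy, $E_t$ amounts to a closed $F_t$-submodule $C$ of $Q_{1-t}^{\Omega_t}$ together with a class in $H^1(F_t,Q_{1-t}^{\Omega_t}/C)$. So the data are objects of linear algebra over $\Z/m\Z$.

To attach a datum to a group, choose elements $\tau_\omega\in[F_t,F_t]$ with $\tau_\omega(1)=\omega$ and $\tau_1=1$, and put $\chi_t(f,\omega)=\tau_{f(\omega)}^{-1}f\tau_\omega P_t\in D_t$. For $g\in G$ and an arc $a=(v,u)$ with $u$ of type $t$, define $s(g,a)=(s_n(g,a))_{n\geq0}\in Q_t$, one coordinate at a time, by
\begin{equation}\label{eq:rec}
s(g,a)=\Big(\chi_t(\sigma(g,u),i(v)),\ \sum_b s(g,b)\Big),
\end{equation}
where $b$ runs over the arcs leaving $u$ other than $(u,v)$. When both local actions are symmetric groups, $s_n(g,a)$ is a sum of the parity labels used in \cite{Radu}. For $v$ of type $t$, let $a_\omega$ be the arc from $v$ to its neighbor of color $\omega$, and set
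\[
\bar g_v=\big((s(g,a_\omega))_{\omega\in\Omega_t};\ \sigma(g,v)\big)\in W_t .
\]
Finally, fix adjacent vertices $x_0,x_1$ of color $1$, with $x_t$ of type $t$. For $H\leq G$, put $E_t(H)=\{\bar h_{x_t}\mid h\in H,\ hx_t=x_t\}$.

By \cite[Proposition~3.1.2]{BM}, the intersection $H^{(\infty)}$ of the closed cocompact normal subgroups of a group $H\in\HH_T^+$ is topologically simple and belongs to $\HH_T^+$.

\begin{maintheorem}[Classification]\label{thm:A}
Let $(F_0,F_1)$ be admissible.
\begin{enumerate}[(i)]
\item The map $H\mapsto(E_0(H),E_1(H))$ induces a bijection from the $G$-conjugacy classes in $\HH(F_0,F_1)$ onto the equivalence classes of data. Each equivalence class contains a datum $(E_0,E_1)$ for which the corresponding groups are the $G$-conjugates of
\[
\{g\in G\mid \bar g_v\in E_t\text{ for each $t$ and each $v$ of type $t$}\}.
\]
\item Let $\mathcal N_t$ be the stabilizer of $1$ in the normalizer of $F_t$ in $\Sym(\Omega_t)$. Two groups in $\HH(F_0,F_1)$ are conjugate in $\Aut(T)^+$ if and only if the classes of their data lie in the same orbit of the finite group $\mathcal N_0\times\mathcal N_1$.
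\item For $H\in\HH(F_0,F_1)$, the group $H/H^{(\infty)}$ is abelian of order dividing $m$. Its characters correspond to the pairs of continuous characters $\psi_t$ of $E_t(H)$ such that $\psi_0(w_0)=\psi_1(w_1)$ whenever $\pi_0(w_0)=\pi_1(w_1)$.
\end{enumerate}
\end{maintheorem}

Groups in $\HH_T^+$ are topologically isomorphic exactly when they are conjugate in $\Aut(T)$ \cite[Proposition~A.1]{Radu}. Hence (ii) solves the isomorphism problem, once we allow the two types to be exchanged when $d_0=d_1$. When both local actions are of type (a), Theorem~\ref{thm:A} describes Radu's groups by different parameters; we do not rederive his explicit list.

Countability does not always persist beyond Radu's case. Call $(F_0,F_1)$ \textbf{wild} if, for some $t$ and some prime $p\mid m$, a proper $F_t$-submodule of $\F_p^{\Omega_t}$ is mapped onto $\F_p^2$ by
\[
\kappa(c)=\big(c_1,\ \textstyle\sum_{\omega\neq1}c_\omega\big).
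\]
A pair from the list (a)--(c) is wild exactly when one member is of type (b) with $\gcd(q,m)\neq1$. Following \cite{BEW}, the \textbf{$k$-closure} $H^{(k)}$ is the closed group of automorphisms that agree with some element of $H$ on each ball of radius $k$.

\begin{maintheorem}\label{thm:B}
\begin{enumerate}[(i)]
\item If $(F_0,F_1)$ is admissible and not wild, then each $H\in\HH(F_0,F_1)$ equals $H^{(k)}$ for some $k$, and $\HH(F_0,F_1)$ contains only countably many isomorphism classes.
\item If $(F_0,F_1)$ is wild and each $P_t$ is transitive on $\Omega_t\setminus\{1\}$, then $\HH(F_0,F_1)$ contains $2^{\aleph_0}$ groups $H$ whose topologically simple subgroups $H^{(\infty)}$ are pairwise non-isomorphic.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:C}
Let $d_0=(q^n-1)/(q-1)$ with $q$ a power of $2$ and $n\geq3$, and let $d_1\geq4$. Then $\HH_T^+$ contains $2^{\aleph_0}$ pairwise non-isomorphic topologically simple groups.
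\end{maincorollary}

On the $7$-regular tree the construction is easy to state. Take $F_0=\PSL_3(2)$ and $F_1=\Sym(7)$, and choose any set $\Sigma$ of even non-negative integers. Require that, at each vertex of type $0$ and for each $n\in\Sigma$, the seven parities $s_n(g,a_\omega)$ form a word of the Hamming code. The groups $H^{(\infty)}$ obtained from these conditions fall into continuum many isomorphism classes.

Radu's theorem describes all of $\HH_T^+$ when $d_0$ and $d_1$ lie in the set $\Theta$ of degrees in which every $2$-transitive group is of type (a). Let $\Theta'\supseteq\Theta$ be the set of degrees in which every $2$-transitive group is of type (a), or of type (b) with $q$ prime.

\begin{maincorollary}\label{cor:D}
If $d_0,d_1\in\Theta'$, then Theorem~\ref{thm:A} classifies all groups in $\HH_T^+$. The set $\Theta'\setminus\Theta$ is infinite and contains $40$, $57$, $63$, $133$, $156$, $183$ and $255$. For the $d$-regular tree, the number of isomorphism classes in $\HH_T^+$ is countable if $d\in\{40,57,133,156,183\}$, and is $2^{\aleph_0}$ if $d\in\{63,255\}$.
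\end{maincorollary}

Under a coprimality assumption, the parameters simplify further. Let $V_t$ be the transfer endomorphism of $D_t$, given by $V_t(fP_t)=\sum_\omega\chi_t(f,\omega)$. Writing $Q=D_t\times Q_{1-t}\times Q_{1-t}$, put
\[
R_t(\xi,\eta,\zeta)=\big(V_t\xi-\xi,\ (d_t-2)\eta+(d_t-1)\zeta,\ \eta\big).
\]

\begin{maincorollary}\label{cor:E}
Let $F_0,F_1$ be taken from (a)--(c). Suppose that $m$ is coprime to $d_0d_1$ and to the field sizes involved. Then $H\mapsto Y$ is a bijection from the $G$-conjugacy classes in $\HH(F_0,F_1)$ onto the closed subgroups $Y\leq Q_0\times Q_1$ that are invariant under $R_0$ and $R_1$ and project onto the initial factor $D_t$ of each $Q_t$.
\end{maincorollary}

Here $(R_t+1)(R_t-d_t+1)=0$, so the groups $Y$ are modules over an Iwahori--Hecke algebra of the infinite dihedral group. The corollary applies when $F_0=F_1$ is $\AGL_n(q)$ as in (c), with $V_t=d_t$. It also applies when $F_0=F_1$ is $\PGL_n(q)$ as in (b) and $\gcd(n,q-1)=1$, with $V_t=0$.

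Theorem~\ref{thm:A} does not cover local actions with soluble point stabilizers. In particular, it says nothing about the degrees $3$, $4$ and $5$.

\subsection*{Structure of the paper}

Section~\ref{sec:local} contains the key step: an element of $H$ that fixes an edge, and whose two sums $s(h,a)$ at that edge vanish, is a product of two elements of $H$ supported on the two half-trees. The proof starts from Reid's theorem on rigid stabilizers and, as in \cite{BM,Radu}, proceeds by induction on balls. It replaces Radu's common subgroup and his enumeration of invariants. Section~\ref{sec:groups} constructs a group from each datum. This construction is in the spirit of the graphs of group actions of Lehner, Lindorfer, M\"oller and Woess \cite{LLMW}, though we use none of their results. Theorem~\ref{thm:A} is proved in Section~\ref{sec:class}. Theorem~\ref{thm:B} and the corollaries are proved in Section~\ref{sec:count}. The appendix checks our hypotheses for the groups (a)--(c).

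\section{From local actions to half-trees}\label{sec:local}

From now on, each $P_t$ is assumed to be transitive on $\Omega_t\setminus\{1\}$. Admissibility is assumed only where stated. We write $H(v)$ and $H(e)$ for the stabilizers of a vertex and of an edge, and $B(v,n)$ for a ball. For an arc $a=(v,u)$, let $\bar a=(u,v)$, and let $T_a$ be the half-tree of vertices closer to $u$ than to $v$. Its \textbf{level $n$} consists of its vertices at distance $n$ from $u$. Thus $s_n(g,a)$ depends only on the permutations $\sigma(g,z)$ with $z$ on level $n$, and vanishes if they are all trivial.

A closed subgroup $H\leq\Aut(T)^+$ lies in $\HH_T^+$ if and only if every $H(v)$ is transitive on $\partial T$ \cite[Lemma~3.1.1]{BM}. In that case $H$ is edge-transitive.

\subsection{Cocycle identities}

We have $\sigma(gh,v)=\sigma(g,hv)\sigma(h,v)$ and $\chi_t(ff',\omega)=\chi_t(f,f'(\omega))+\chi_t(f',\omega)$. By induction on the coordinate in \eqref{eq:rec}, it follows that
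\begin{equation}\label{eq:coc}
s(gh,a)=s(g,ha)+s(h,a)\qquad\text{and}\qquad \overline{(gh)}_v=\bar g_{hv}\,\bar h_v .
\end{equation}
For $w=(y;f)\in W_t$ and $\omega\in\Omega_t$, put
\[
\pi_t(w,\omega)=\Big(\big(\chi_t(f,\omega),\ \textstyle\sum_{\omega'\neq\omega}y_{\omega'}\big),\ y_\omega\Big)\in Q_t\times Q_{1-t}=Q .
\]
Then $\pi_t(w,1)=\pi_t(w)$ for $w\in W_t(1)$, and
\begin{equation}\label{eq:pi}
\pi_t(ww',\omega)=\pi_t(w,w'(\omega))+\pi_t(w',\omega).
\end{equation}
For an edge $e$, let $s(g,e)\in Q$ be the pair formed by the values $s(g,a)$ on the two orientations of $e$. If $e=\{v,u\}$ with $v$ of type $t$, then \eqref{eq:rec} says that
\begin{equation}\label{eq:edge}
\pi_t(\bar g_v,i(u))=s(g,e)=\pi_{1-t}(\bar g_u,i(v)).
\end{equation}

\begin{lemma}\label{lem:datum}
Let $H\in\HH_T^+$ be contained in $G$. Then $E_t(H)$ is a closed subgroup of $W_t$, and its conjugacy class depends only on the $G$-conjugacy class of $H$. If $H\in\HH(F_0,F_1)$, then $(E_0(H),E_1(H))$ is a datum.
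\end{lemma}

\begin{proof}
By \eqref{eq:coc}, the map $h\mapsto\bar h_v$ is a continuous homomorphism on the compact group $H(v)$. Conjugating $H$ by $g\in G$ and replacing $v$ by $gv$ conjugates its image by $\bar g_v$. Since $H$ is transitive on each type, the first assertion follows. By \eqref{eq:edge}, the stabilizers of $1$ in $E_0(H)$ and $E_1(H)$ both have image $\{s(h,e)\mid h\in H(e)\}$ in $Q$, where $e=\{x_0,x_1\}$.
\end{proof}

\subsection{Submodules of permutation modules}

For a module $M$ over a group $P$, let $[M,P]$ be the subgroup generated by the elements $fc-c$ with $f\in P$ and $c\in M$, and put $M_P=M/[M,P]$. The next lemma is the only place where (A2) is used.

\begin{lemma}\label{lem:exact}
Let $(F_0,F_1)$ be admissible, let $D\in\{D_0,D_1\}$, and let $C$ be an $F_t$-submodule of $D^{\Omega_t}$. If $c\in C$ satisfies $c_1=0$ and $\sum_\omega c_\omega=0$, then $c\in[C,P_t]$.
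\end{lemma}

\begin{proof}
Drop the index $t$. For a finite $F$-module $M$, put $\mu(M)=\prod_L|L_P|$, where $L$ runs over the composition factors of $M$. Taking coinvariants is right exact, so $|M_P|\leq\mu(M)$. The module $\F_p^\Omega$ is self-dual, and $L_P$ is dual to $(L^*)^P$. Hence (A2) gives $\mu(\F_p^\Omega)=p^2$ for $p\mid m$, and so $\mu(D^\Omega)=|D|^2$.

As $P$ has two orbits on $\Omega$, the map $\kappa$ identifies $(D^\Omega)_P$ with $D^2$. Therefore
\[
|D|^2=|\kappa(C)|\cdot|(D^\Omega/C)_P|\leq|C_P|\cdot|(D^\Omega/C)_P|\leq\mu(C)\,\mu(D^\Omega/C)=|D|^2 .
\]
So $|\kappa(C)|=|C_P|$, which means that $\kappa$ is injective on $C_P$.
\end{proof}

\subsection{Splitting along an edge}\label{sub:split}

In this subsection, $(F_0,F_1)$ is admissible and $H\in\HH(F_0,F_1)$. For an arc $a$, let $R(a)$ be the subgroup of $H$ fixing every vertex outside $T_a$. We rely on the following result, whose proof uses the classification of finite $2$-transitive groups.

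\begin{theorem}[Reid {\cite[Theorem~1.2]{Reid}}]\label{thm:Reid}
Let $H$ be a group in $\HH_T^+$ whose local actions are not $\mathrm{P\Gamma L}_3(4)$ and $\mathrm{P\Gamma L}_3(5)$, in either order. For each arc $a=(v,u)$, with $u$ of type $t$, the group induced by $R(a)$ on the neighbors of $u$ contains the soluble residual of the stabilizer of $i(v)$ in $F_t$.
\end{theorem}

The exception does not concern us. A point stabilizer in $\mathrm{P\Gamma L}_3(4)$ maps onto $\Sym(3)$, so its derived group is not perfect. Under (A1), the soluble residual of $F_t(1)$ is $P_t$.

Let $N(a)$ be the closure of $[R(a),R(a)]$.

\begin{lemma}\label{lem:N}
Let $a=(v,u)$ and $e=\{v,u\}$, with $u$ of type $t$.
\begin{enumerate}[(i)]
\item $H(e)$ normalizes $N(a)$, and $N(a)\leq N(b)$ whenever $T_a\subseteq T_b$.
\item The group induced by $N(a)$ at $u$ is $\tau_{i(v)}P_t\tau_{i(v)}^{-1}$.
\item If $h\in N(a)$ and $z\notin T_a$, then $\bar h_z=1$. In particular, $s(h,e)=0$.
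\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. Part (ii) follows from Theorem~\ref{thm:Reid}, because $P_t$ is perfect. For (iii), note that $\sigma(h,z)=1$, and let $b$ be an arc leaving $z$. If $T_b$ is disjoint from $T_a$, then $s(h,b)=0$. Otherwise $T_a\subseteq T_b$, so $h\in N(b)$. Since $s(\cdot,b)$ is a continuous homomorphism from $R(b)$ to an abelian group, we again get $s(h,b)=0$.
\end{proof}

Let $U_n(e)$ be the subgroup of $H$ fixing all vertices at distance at most $n$ from $e$, and let $K_n(v)$ be the subgroup fixing $B(v,n+1)$ pointwise. If $v\in e$, then
\[
U_{n+1}(e)\leq K_n(v)\leq U_n(e).
\]
For $v$ of type $t$ and $h\in K_n(v)$, put
\[
c_v^n(h)=(s_n(h,a_\omega))_{\omega\in\Omega_t}\in D^{\Omega_t},
\]
where $D$ is the $n$-th factor of $Q_{1-t}$. By \eqref{eq:coc}, $c_v^n$ is a homomorphism, and $c_v^n(ghg^{-1})=\sigma(g,v)\cdot c_v^n(h)$ for $g\in H(v)$. Its image $C_n(v)$ is therefore an $F_t$-submodule of $D^{\Omega_t}$. For $e=\{v,u\}$ and $h\in U_{n+1}(e)$, the vector $c=c_v^n(h)$ satisfies
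\begin{equation}\label{eq:layer}
c_{i(u)}=0\qquad\text{and}\qquad\sum_\omega c_\omega=s_{n+1}(h,(u,v)).
\end{equation}

\begin{proposition}\label{prop:key}
Let $a$ be an orientation of an edge $e$, and let $h\in U_n(e)$ satisfy $s_n(h,a)=0$. Then some element of $N(a)$ agrees with $h$ on the levels $0,\dots,n+1$ of $T_a$.
\end{proposition}

\begin{proof}
Write $a=(v,u)$ with $u$ of type $t$, and put $P=\tau_{i(v)}P_t\tau_{i(v)}^{-1}$. We argue by induction on $n$, for all arcs simultaneously. For $n=0$, the hypothesis says that $\sigma(h,u)\in P$, and Lemma~\ref{lem:N}(ii) applies.

Now let $h\in U_{n+1}(e)$ satisfy $s_{n+1}(h,a)=0$. By \eqref{eq:layer}, applied at $u$, the vector $c_u^n(h)$ vanishes at $i(v)$ and has sum zero. By Lemma~\ref{lem:exact}, with $i(v)$ in place of $1$, it lies in $[C_n(u),P]$. By Lemma~\ref{lem:N}(ii), it thus equals $c_u^n(h_0)$, where $h_0$ is a product of commutators of elements of $N(a)$ with elements of $K_n(u)$. These two groups normalize each other, so $h_0\in N(a)\cap K_n(u)$.

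The element $h_0^{-1}h\in K_n(u)$ satisfies $s_n(h_0^{-1}h,b)=0$ for every arc $b$ leaving $u$. For each such $b\neq\bar a$, the induction hypothesis gives $h_b\in N(b)\leq N(a)$ agreeing with $h_0^{-1}h$ on the levels $0,\dots,n+1$ of $T_b$. Then $h_0\prod_bh_b\in N(a)$ agrees with $h$ on the levels $0,\dots,n+2$ of $T_a$.
\end{proof}

\begin{corollary}\label{cor:split}
The kernel of $s(\cdot,e)\colon H(e)\to Q$ is $N(a)\times N(\bar a)$, where $a$ is an orientation of $e$. The kernel of $h\mapsto\bar h_v$ on $H(v)$ is the product of the groups $N(a)$ over the arcs $a$ leaving $v$.
\end{corollary}

\begin{proof}
The first kernel contains $N(a)N(\bar a)$ by Lemma~\ref{lem:N}(iii). If $h\in U_n(e)$ lies in that kernel, then Proposition~\ref{prop:key}, applied to $a$ and to $\bar a$, gives $h'\in N(a)N(\bar a)$ with $h'^{-1}h\in U_{n+1}(e)$. Iterating, we see that $N(a)N(\bar a)$ is dense in the kernel. Being compact, it is the whole kernel. The second assertion follows by applying the first to each edge at $v$.
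\end{proof}

\section{The group associated with a datum}\label{sec:groups}

Admissibility is not needed in this section. Fix a datum $(E_0,E_1)$ with common image $Y$. For a left coset $X\in W_t/E_t$ and $\omega\in\Omega_t$, put
\[
\pi_t(X,\omega)=\{\pi_t(w,1)\mid w\in X,\ w(1)=\omega\}.
\]
By \eqref{eq:pi}, this is a coset of $Y$ in $Q$, and for $w\in W_t$ we have
\begin{equation}\label{eq:coset}
\pi_t(wX,w(\omega))=\pi_t(w,\omega)+\pi_t(X,\omega).
\end{equation}

A \textbf{coherent family} $X=(X_v)$ assigns a coset $X_v\in W_t/E_t$ to each vertex $v$ of type $t$, in such a way that
\[
\pi_t(X_v,i(u))=\pi_{1-t}(X_u,i(v))\qquad\text{for every neighbor $u$ of $v$.}
\]
Coherent families exist. Indeed, $\pi_t(\cdot,1)$ takes every value in $Q$ on the set $\{w\mid w(1)=\omega\}$, so the cosets can be chosen one by one, moving away from a fixed vertex. By \eqref{eq:coc}, \eqref{eq:edge} and \eqref{eq:coset}, the group $G$ acts on coherent families by $(gX)_{gv}=\bar g_vX_v$. The stabilizer $G_X$ of $X$ is closed, because $E_0$ and $E_1$ are.

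\begin{lemma}\label{lem:extend}
Let $X,X'$ be coherent families, let $v,v'$ be vertices of type $t$, and let $w\in W_t$ satisfy $wX_v=X'_{v'}$. Then there is $g\in G$ with $gv=v'$, $\bar g_v=w$ and $gX=X'$.

Suppose moreover that $X=X'$, that $v=v'$, and that a neighbor $u$ of $v$ satisfies $w(i(u))=i(u)$ and $\pi_t(w,i(u))=0$. Then $g$ can be chosen to fix $T_{(v,u)}$ pointwise.
\end{lemma}

\begin{proof}
We omit the subscripts on $\pi$. Moving away from $v$, we assign to each vertex $z$ a vertex $z'$ and an element $w_z$ such that $w_zX_z=X'_{z'}$. We start with $w_v=w$.

Suppose that $z$ has been treated, and let $x$ be an untreated neighbor of $z$. Let $x'$ be the neighbor of $z'$ of color $w_z(i(x))$, and put $\alpha=\pi(w_z,i(x))$. Coherence and \eqref{eq:coset} give
\[
\pi(X'_{x'},i(z'))=\alpha+\pi(X_x,i(z)).
\]
So we can choose $r\in X_x$ and $r'\in X'_{x'}$ with $r(1)=i(z)$, $r'(1)=i(z')$ and $\pi(r',1)=\alpha+\pi(r,1)$. Put $w_x=r'r^{-1}$. Then $w_xX_x=X'_{x'}$ and $w_x(i(z))=i(z')$. By \eqref{eq:pi}, we also have
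\begin{equation}\label{eq:match}
\pi(w_x,i(z))=\pi(w_z,i(x)).
\end{equation}

The map $g\colon z\mapsto z'$ is an element of $G$, and $\sigma(g,z)$ is the image of $w_z$ in $F_0$ or $F_1$. For each arc $a=(z,x)$, let $\tilde s(a)$ be the entry of $w_z$ with index $i(x)$. By \eqref{eq:match}, $\tilde s$ satisfies the recursion \eqref{eq:rec}, whose solution is unique. Hence $\tilde s(a)=s(g,a)$ for all $a$. This means that $\bar g_z=w_z$ for all $z$, and so $gX=X'$.

For the second assertion, take $z'=z$ and $w_z=1$ for all $z\in T_{(v,u)}$. This choice satisfies \eqref{eq:match}.
\end{proof}

\begin{proposition}\label{prop:exist}
For each coherent family $X$, the group $G_X$ belongs to $\HH(F_0,F_1)$, and its datum is equivalent to $(E_0,E_1)$.
\end{proposition}

\begin{proof}
Let $v$ have type $t$. By Lemma~\ref{lem:extend}, the image of $G_X(v)$ in $W_t$ is the full stabilizer of $X_v$, which is a conjugate of $E_t$. In particular, the local action at $v$ is $F_t$.

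Let $u$ be a neighbor of $v$, and let $S$ be the subgroup of $W_t$ fixing both $X_v$ and $i(u)$. The map $\pi_t(\cdot,i(u))$ is a homomorphism on $S$, so it vanishes on $[S,S]$. The image of $[S,S]$ in $F_t$ is a conjugate of $P_t$. By the second part of Lemma~\ref{lem:extend}, the pointwise stabilizer of $T_{(v,u)}$ in $G_X$ is therefore transitive on the neighbors of $v$ other than $u$.

It follows that each vertex stabilizer in $G_X$ is transitive on every sphere around that vertex. By compactness, it is transitive on $\partial T$. So $G_X\in\HH_T^+$.
\end{proof}

\begin{proposition}\label{prop:indep}
The $G$-conjugacy class of $G_X$ depends only on the equivalence class of the datum. Each equivalence class contains a datum for which the constant family, with $X_v=E_t$ for all $v$ of type $t$, is coherent.
\end{proposition}

\begin{proof}
For a fixed datum, $G$ is transitive on coherent families by Lemma~\ref{lem:extend}. Since $E_t$ projects onto $F_t$, an equivalent datum has the form $(b_0^{-1}E_0b_0,\,b_1^{-1}E_1b_1)$ with $b_t\in Q_{1-t}^{\Omega_t}$. It has the same common image $Y$. The sets $X_vb_t$ are cosets of $b_t^{-1}E_tb_t$, and they form a family with the same stabilizer as $X$. Moreover
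\[
\pi_t(X_vb_t,\omega)=\pi_t(X_v,\omega)+\pi_t(b_t).
\]
So the new family is coherent provided that $\pi_0(b_0)=\pi_1(b_1)$.

To achieve this, we add to $b_t$ a constant vector with value $z_t\in Q_{1-t}$. Such vectors are central in $W_t$, so the conjugates of $E_t$ are unchanged. The difference $\pi_0(b_0)-\pi_1(b_1)$ changes by
\[
\big((0,(d_0-1)z_0)-z_1,\ \ z_0-(0,(d_1-1)z_1)\big)\in Q_0\times Q_1 .
\]
This expression takes every value in $Q$, as one sees by solving for $z_0$ and $z_1$ one coordinate at a time. This proves the first assertion.

For the second, lift each $\tau_\omega$ to an element $w_\omega\in[E_t,E_t]$, with $w_1=1$. The entries of $w_\omega$ sum to zero, since that sum is a homomorphism on $W_t$. Let $b\in Q_{1-t}^{\Omega_t}$ have as its entry of index $\omega$ the entry of index $1$ of $w_\omega$. Then the entries of $b^{-1}w_\omega b$ sum to zero, and its entry of index $1$ is zero. As $\chi_t(\tau_\omega,1)=0$, we get $\pi_t(b^{-1}w_\omega b,1)=0$. Hence $\pi_t(b^{-1}E_tb,\omega)=Y$ for all $\omega$. Making this change for both values of $t$ gives the required datum.
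\end{proof}

\section{The classification}\label{sec:class}

\subsection{The datum is a complete invariant}

\begin{proposition}\label{prop:complete}
Let $(F_0,F_1)$ be admissible and let $H\in\HH(F_0,F_1)$. Then $H=G_X$ for a coherent family $X$ of the datum $(E_0(H),E_1(H))$.
\end{proposition}

\begin{proof}
Put $E_t=E_t(H)$, and define $X_{hx_t}=\bar h_{x_t}E_t$ for $h\in H$. By \eqref{eq:coc}, this family is well defined and $H$-invariant. It is coherent at the edge $\{x_0,x_1\}$, where both sides of the condition equal $Y$. By edge-transitivity it is coherent everywhere. So $H\leq G_X$. Note also that the stabilizer of $X_u$ is $\{\bar h_u\mid h\in H(u)\}$ for every vertex $u$.

Let $g\in G_X$. We show that, for each $n\geq0$, the coset $gH$ contains an element $g'$ that fixes $x_0$ and has $\bar g'_z=1$ for all $z\in B(x_0,n)$. Such an element fixes $B(x_0,n+1)$ pointwise, so this will give $g\in H$ because $H$ is closed. For $n=0$ the claim follows from the transitivity of $H$ on vertices of type $0$ and the description of the stabilizer of $X_{x_0}$.

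Suppose that $g'$ has been found for $n$. Let $u$ be at distance $n+1$ from $x_0$, let $v$ be its neighbor in $B(x_0,n)$, and put $a=(v,u)$ and $e=\{v,u\}$. Since $g'$ fixes $u$ and $X$, there is $h\in H(u)$ with $\bar h_u=\bar g'_u$. This element fixes $v$, and by \eqref{eq:edge}
\[
s(h,e)=s(g',e)=0,
\]
because $\bar g'_v=1$. By Corollary~\ref{cor:split}, we have $h=h_1h_2$ with $h_1\in N(a)$ and $h_2\in N(\bar a)$. By Lemma~\ref{lem:N}(iii), $\overline{(h_1)}_u=\bar g'_u$, and $\overline{(h_1)}_z=1$ for all $z\notin T_a$. Replacing $g'$ by $g'h_1^{-1}$ thus makes $\bar g'_u$ trivial, and changes no $\bar g'_z$ with $z\notin T_a$. Doing this for each $u$ in turn proves the claim for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
The map is well defined by Lemma~\ref{lem:datum} and surjective by Proposition~\ref{prop:exist}. It is injective by Propositions~\ref{prop:complete} and~\ref{prop:indep}. The displayed group is the stabilizer of the constant family of Proposition~\ref{prop:indep}.
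\end{proof}

\subsection{Conjugacy in the full automorphism group}

\begin{lemma}\label{lem:finite}
Let $J\in\HH_T^+$ be contained in $G$, and let $\gamma\in\Aut(T)^+$ satisfy $\gamma J\gamma^{-1}\leq G$. Then the coset $G\gamma$ is determined by the two cosets $F_t\,\sigma(\gamma,x_t)$. Consequently, the $\Aut(T)$-conjugates of $J$ contained in $G$ fall into finitely many $G$-conjugacy classes.
\end{lemma}

\begin{proof}
For $h\in J$, the condition $\sigma(\gamma h\gamma^{-1},\gamma x_t)\in F_t$ reads
\begin{equation}\label{eq:conj}
F_t\,\sigma(\gamma,hx_t)=F_t\,\sigma(\gamma,x_t)\,\sigma(h,x_t)^{-1}.
\end{equation}
So the two given cosets determine $F_t\,\sigma(\gamma,v)$ for every $v$ of type $t$, and these cosets determine $G\gamma$. The last assertion follows because $[\Aut(T):\Aut(T)^+]\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
An element $\nu=(\nu_0,\nu_1)$ of $\mathcal N_0\times\mathcal N_1$ acts on $F_t$ and $D_t$ by conjugation. It therefore acts on $Q_t$, on $W_t$ and on data; this is the action meant in the statement. Let $\gamma_\nu$ be the automorphism that fixes $x_0$ and $x_1$ and has $\sigma(\gamma_\nu,v)=\nu_t$ for all $v$ of type $t$. It normalizes $G$.

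The elements $\nu_t\tau_\omega\nu_t^{-1}$ and $\tau_{\nu_t(\omega)}$ lie in the same left coset of $F_t(1)$. Hence there is a function $\delta_t\colon\Omega_t\to D_t$ with
\[
\chi_t(\nu_tf\nu_t^{-1},\nu_t(\omega))=\nu\cdot\chi_t(f,\omega)+\delta_t(f(\omega))-\delta_t(\omega).
\]
Summing over levels gives $s(\gamma_\nu g\gamma_\nu^{-1},\gamma_\nu a)=\nu\cdot s(g,a)+\delta(ga)-\delta(a)$ for a function $\delta$ on arcs that does not depend on $g$. So $E_t(\gamma_\nu H\gamma_\nu^{-1})$ is conjugate in $W_t$ to $\nu\cdot E_t(H)$. By part (i), data in the same orbit give conjugate groups.

Conversely, suppose that $H$ and $\gamma H\gamma^{-1}$ both lie in $\HH(F_0,F_1)$, with $\gamma\in\Aut(T)^+$. Taking $h\in H(x_t)$ in \eqref{eq:conj} shows that $\sigma(\gamma,x_t)$ normalizes $F_t$. So it lies in $F_t\nu_t$ for some $\nu_t\in\mathcal N_t$. By Lemma~\ref{lem:finite} we get $\gamma\in G\gamma_\nu$, and the two data are in the same orbit.
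\end{proof}

\subsection{The simple subgroup}

Let $(F_0,F_1)$ be admissible and $H\in\HH(F_0,F_1)$. We keep the notation of Subsection~\ref{sub:split}. For an orientation $a=(v,u)$ of an edge $e$, consider the finite abelian group
\[
\Lambda_n(a)=\{s_n(h,a)\mid h\in U_n(e)\}.
\]
It depends only on $n$ and the type of $v$. All coordinates of the elements of $C_n(v)$ lie in $\Lambda_n(a)$. Together with \eqref{eq:layer}, this gives
\begin{equation}\label{eq:chain}
\Lambda_{n+1}(\bar a)\leq\Lambda_n(a).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
Put $J=H^{(\infty)}$, and let $a=(v,u)$ and $e=\{v,u\}$. We first use the classical double commutator argument (compare \cite{Tits}). Choose $j\in J(v)$ moving $u$. For $r,r'\in R(a)$ we have $[r,r']=[[r,j],r']\in J$, so $N(a)\leq J$. Since $J$ is edge-transitive, $H=J\,H(e)$. By Corollary~\ref{cor:split}, $H/J$ is a quotient of a subgroup of $Q$, and so it is abelian.

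Write $U_n=U_n(e)$, and consider the homomorphism
\[
\rho_n=(s_n(\cdot,a),s_n(\cdot,\bar a))\colon U_n\to\Lambda_n(a)\times\Lambda_n(\bar a).
\]
Its kernel contains $U_{n+1}$, and by Proposition~\ref{prop:key} it is contained in $(J\cap U_n)U_{n+1}$. Therefore
\[
[H:J]=[H(e):J(e)]=\prod_{n\geq0}[\rho_n(U_n):\rho_n(J\cap U_n)].
\]

Let $h\in U_{n+1}$ and $c=c_v^n(h)$. Given $\omega\in\Omega_t$, where $t$ is the type of $v$, choose $j\in J(v)$ with $\sigma(j,v)(\omega)=i(u)$. Then $jhj^{-1}h^{-1}\in J\cap K_n(v)$ has image $(c_\omega,0)$ under $\rho_n$, because $c_{i(u)}=0$. Summing over $\omega$ and using \eqref{eq:layer}, we find that $\rho_n(J\cap U_n)$ contains $\Lambda_{n+1}(\bar a)\times0$. By symmetry it contains $0\times\Lambda_{n+1}(a)$. So the $n$-th factor of the product divides
\[
[\Lambda_n(a):\Lambda_{n+1}(\bar a)]\cdot[\Lambda_n(\bar a):\Lambda_{n+1}(a)].
\]
These indices telescope along two descending chains, one in $D_0$ and one in $D_1$. Hence $[H:J]$ divides $m$.

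Finally, $J$ is topologically simple and non-abelian, so the characters of $H/J$ are the continuous characters of $H$. As $H$ is the amalgam of $H(x_0)$ and $H(x_1)$ over their intersection, these are the pairs of continuous characters of $H(x_0)$ and $H(x_1)$ that agree on the intersection. They vanish on all the groups $N(b)$. Corollary~\ref{cor:split} now identifies them with the pairs $(\psi_0,\psi_1)$ of the statement.
\end{proof}

\section{The number of groups}\label{sec:count}

\subsection{The countable case}

\begin{lemma}\label{lem:kclosed}
Let $k\geq1$, and let $H,H'\in\HH_T^+$ be equal to their $k$-closures. Suppose that $H(x_t)$ and $H'(x_t)$ induce the same group on $B(x_t,k)$ for $t=0,1$. Then $H$ and $H'$ are conjugate.
\end{lemma}

\begin{proof}
We construct an automorphism $\gamma$ which, for each $v$ of type $t$, agrees on $B(v,k)$ with $h'h^{-1}$ for some $h\in H$ and $h'\in H'$ with $hx_t=v$. Start with the identity on $B(x_0,k)$ and move outwards. Given $(h,h')$ for $v$ and an untreated neighbor $u$, multiply $h$ and $h'$ on the right by elements of $H(x_t)$ and $H'(x_t)$ that agree on $B(x_t,k)$, so as to obtain $hx_{1-t}=u$. This does not change $h'h^{-1}$ on $B(v,k)$, and we use the new pair to define $\gamma$ on $B(u,k)$. There is no conflict, because the part of $B(u,k)$ on which $\gamma$ was already defined lies in $B(v,k)$.

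By the hypothesis, each element of $\gamma H\gamma^{-1}$ agrees on each ball of radius $k$ with an element of $H'$. So $\gamma H\gamma^{-1}\leq H'$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Let $H\in\HH(F_0,F_1)$. By \eqref{eq:chain}, there is $n_0$ such that $\Lambda_{n+1}(\bar a)=\Lambda_n(a)$ for all arcs $a$ and all $n\geq n_0$. We claim that, for $n\geq n_0$ and $a$ leaving a vertex $v$ of type $t$,
\begin{equation}\label{eq:full}
C_n(v)=\Lambda_n(a)^{\Omega_t}.
\end{equation}

Put $\Lambda=\Lambda_n(a)$ and $C=C_n(v)\leq\Lambda^{\Omega_t}$. By \eqref{eq:layer}, $\kappa(C)$ contains $0\times\Lambda$. So the coordinates of the elements of $C$ generate $\Lambda$. As $F_t$ is transitive, each coordinate projection of $C$ is onto, and hence $\kappa(C)=\Lambda^2$. Equivalently, $(\Lambda^{\Omega_t}/C)_{P_t}=0$. If $C$ were proper, then $\Lambda^{\Omega_t}/C$ would have a simple quotient $L$ with $L_{P_t}=0$. This $L$ would be a quotient of $\F_p^{\Omega_t}$ for some $p\mid m$, by a proper submodule that $\kappa$ maps onto $\F_p^2$. The pair would then be wild. This proves \eqref{eq:full}.

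Let $k=n_0+2$ and $H'=H^{(k)}$. Then $H\leq H'\leq G$, so $H'\in\HH(F_0,F_1)$. The groups $\Lambda_{n_0}(a)$ are the same for $H$ and $H'$. By \eqref{eq:chain} for $H'$, the groups $\Lambda_n(a)$ are then the same for all $n\geq n_0$.

We show by induction on $r\geq k$ that $H(v)$ and $H'(v)$ induce the same group on $B(v,r)$, for all $v$. This is clear for $r=k$. Assume it for $r=n+1$, and let $g\in H'(v)$. After multiplying $g$ by an element of $H(v)$, we may assume that it fixes $B(v,n+1)$ pointwise. By \eqref{eq:full}, we may further assume that $s_n(g,a)=0$ for every arc $a=(v,u)$ leaving $v$. For each such arc, $g$ agrees on $B(u,n+1)$ with some $h\in H(u)$. This element lies in $U_n(\{v,u\})$ and has $s_n(h,a)=0$. By Proposition~\ref{prop:key}, some $h_a\in N(a)\leq H$ agrees with $g$ on the levels $0,\dots,n+1$ of $T_a$. Then $\prod_ah_a$ agrees with $g$ on $B(v,n+2)$, which completes the induction.

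As $H$ is closed, $H(v)=H'(v)$ for all $v$, and so $H=H'$. By Lemma~\ref{lem:kclosed}, each value of $k$ accounts for only finitely many conjugacy classes.
\end{proof}

\subsection{The uncountable case}

We write $\mathbf e_\omega$ for the standard basis vectors of a permutation module.

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Let $t$, $p$ and $C<\F_p^{\Omega_t}$ be as in the definition of wildness. Then $C$ contains no vector $\mathbf e_\omega-\mathbf e_{\omega'}$ with $\omega\neq\omega'$. Otherwise, by $2$-transitivity, it would contain all vectors of sum zero. As it also contains a vector of non-zero sum, it would not be proper.

Let $\mathcal I$ be the infinite set of indices $n$ for which the $n$-th factor of $Q_{1-t}$ has order divisible by $p$. For $n\in\mathcal I$, fix a surjective homomorphism $\lambda_n\colon Q_{1-t}\to\F_p$ depending only on that factor. For $\Sigma\subseteq\mathcal I$, put
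\[
E_t=\{(y;f)\in W_t\mid\lambda_n\circ y\in C\text{ for all }n\in\Sigma\},\qquad E_{1-t}=W_{1-t}.
\]
We check that $\pi_t(E_t(1))=Q$. In a factor $n\in\Sigma$, the values of $y_1$ and $\sum_{\omega\neq1}y_\omega$ can be prescribed modulo $\ker\lambda_n$, because $\kappa(C)=\F_p^2$. They can then be corrected by adding elements of $\ker\lambda_n$ to $y_1$ and $y_2$. The other factors, and $f$, are unconstrained. So $(E_0,E_1)$ is a datum with $Y=Q$, and the constant family is coherent. Let $H_\Sigma$ be its stabilizer. By Lemma~\ref{lem:extend} and Proposition~\ref{prop:exist}, we have $H_\Sigma\in\HH(F_0,F_1)$ and $E_t(H_\Sigma)=E_t$.

Put $J_\Sigma=H_\Sigma^{(\infty)}$ and
\[
Z=\{z\in Q_{1-t}\mid z(\mathbf e_\omega-\mathbf e_{\omega'})\in E_t(J_\Sigma)\text{ for all }\omega,\omega'\}.
\]
By Lemma~\ref{lem:datum}, $Z$ depends only on the $G$-conjugacy class of $J_\Sigma$. We claim that $Z=\bigcap_{n\in\Sigma}\ker\lambda_n$. The inclusion $\subseteq$ holds because $\mathbf e_1-\mathbf e_2\notin C$. Conversely, if $z$ lies in the intersection, then $z\mathbf e_{\omega'}\in E_t$. The group $E_t(J_\Sigma)$ is normal in $E_t$ and transitive on $\Omega_t$. Taking commutators with $z\mathbf e_{\omega'}$ shows that it contains every $z(\mathbf e_\omega-\mathbf e_{\omega'})$.

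Thus $\Sigma$ is determined by the $G$-conjugacy class of $J_\Sigma$. By Lemma~\ref{lem:finite} and \cite[Proposition~A.1]{Radu}, each topological isomorphism class contains $J_\Sigma$ for only finitely many $\Sigma$. There are $2^{\aleph_0}$ sets $\Sigma$, so the result follows.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Take $F_0=\PSL_n(q)$ and $F_1=\Sym(d_1)$. Then $m$ is even, and $P_1=\Alt(d_1-1)$ is transitive on $\Omega_1\setminus\{1\}$. If $(n,q)\neq(3,2)$, then $P_0$ is transitive on $\Omega_0\setminus\{1\}$ by Proposition~\ref{prop:list}. For $(n,q)=(3,2)$ this is also true: $P_0\cong\Alt(4)$ contains the elations with center $1$ and is transitive on the three lines through $1$. The pair is wild by Lemma~\ref{lem:lines}, so Theorem~\ref{thm:B}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
If $d_0,d_1\in\Theta'$, then every possible pair of local actions is admissible by Proposition~\ref{prop:list}.

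We use the list of finite $2$-transitive groups \cite[Tables~7.3 and~7.4]{Cameron}. A $2$-transitive group that is not alternating, not symmetric, and not a projective group with socle $\PSL_n(q)$, $n\geq3$, has degree a prime power, a prime power plus $1$, a number $2^{2j-1}\pm2^{j-1}$, or one of $15$, $22$, $176$, $276$. None of the seven listed degrees is of these forms. Each equals $(q^n-1)/(q-1)$ for a single pair $(n,q)$ with $n\geq3$, namely
\[
(4,3),\ (3,7),\ (6,2),\ (3,11),\ (4,5),\ (3,13),\ (8,2)
\]
respectively. So they lie in $\Theta'\setminus\Theta$.

Now let $q\equiv1\bmod3$ be prime and $d=q^2+q+1$. Then $d$ is odd and $d\equiv3\bmod9$, and neither $d$ nor $d-1$ is a prime power. Hence $d\in\Theta'\setminus\Theta$, unless $d=(r^n-1)/(r-1)$ for some $r\geq2$ and $n\geq4$. There are $O(x^{1/3})$ integers of the latter form up to $x$. By the prime number theorem for arithmetic progressions, the number of our integers $d\leq x$ has order $x^{1/2}/\log x$. So $\Theta'\setminus\Theta$ is infinite.

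For the five listed degrees with $q$ odd, every prime dividing $m$ divides $2(q-1)$. No pair of local actions is then wild, and Theorem~\ref{thm:B}(i) applies. The degrees $63$ and $255$ are covered by Corollary~\ref{cor:C}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
The pair is admissible by Proposition~\ref{prop:list}. Fix $t$, drop it from the notation, and put $M=Q_{1-t}$. By Theorem~\ref{thm:A}, it suffices to prove the following. The map $E\mapsto\pi(E(1))$ is a bijection from the conjugacy classes of closed subgroups $E\leq W$ projecting onto $F$ to the closed $R$-invariant subgroups of $Q=D\times M\times M$ projecting onto $D$.

As $d$ is invertible modulo $m$, the module $(\Z/m\Z)^\Omega$ is the direct sum of the constants and the module $I$ of vectors of sum zero. For $p\mid m$, the module $I/pI$ is simple and non-trivial by Lemma~\ref{lem:heart}. It is absolutely simple, because its endomorphisms are scalar by $2$-transitivity. By the theorems of Wedderburn and Nakayama, the group ring of $F$ maps onto $\Z/m\Z\times\End(I)$. So each closed submodule $C$ of $M^\Omega$ is the direct sum of the constants with values in $M^+$ and the vectors of sum zero with entries in $M^-$, for unique closed subgroups $M^\pm\leq M$.

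Let $B$ be an abelian group of exponent dividing $m$. By Shapiro's lemma, $H^1(F,B^\Omega)\cong\Hom(D,B)$, where $\varphi$ corresponds to the cocycle $f\mapsto\varphi\circ\chi(f,\cdot)$. The projection of $B^\Omega$ onto the constants induces the map $\varphi\mapsto\varphi\theta$, where $\theta=d^{-1}V$. In particular, $\theta$ is idempotent. A class in $H^1(F,M^\Omega/C)$ is therefore a pair of homomorphisms
\[
\varphi^+\colon\theta D\to M/M^+,\qquad\varphi^-\colon(1-\theta)D\to M/M^-.
\]
The conjugacy classes of groups $E$ correspond bijectively to the quadruples $(M^+,M^-,\varphi^+,\varphi^-)$.

If $\pi(y;f)=(\xi,\eta,\zeta)$, then the constant part of $y$ has value $z=d^{-1}(\eta+\zeta)$, and its part of sum zero has first entry $\zeta-z$. Hence
\[
\pi(E(1))=\{(\xi,\eta,\zeta)\mid z\in\varphi^+(\theta\xi),\ \ \zeta-z\in\varphi^-((1-\theta)\xi)\}.
\]
Consider the idempotent $\varepsilon(\xi,\eta,\zeta)=(\theta\xi,(d-1)z,z)$. The pairs $(\theta\xi,z)$ and $((1-\theta)\xi,\zeta-z)$ are coordinates on its image and on its kernel respectively. So the displayed subgroups are exactly the closed $\varepsilon$-invariant subgroups projecting onto $D$, and each arises from a single quadruple. Since $R=d\varepsilon-1$, invariance under $\varepsilon$ is equivalent to invariance under $R$.
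\end{proof}

\appendix

\section{The permutation modules of the groups (a)--(c)}

Let $F$ be a $2$-transitive group on a set $\Omega$ of size $d$, and let $I\leq\F_p^\Omega$ be the submodule of vectors of sum zero. The first lemma is known from the work of Mortimer \cite{Mortimer}; we include a short proof.

\begin{lemma}\label{lem:heart}
Let $F$ be of type (a), or of type (b) or (c) with $p\nmid q$. Then every submodule of $\F_p^\Omega$ containing a non-constant vector contains $I$.
\end{lemma}

\begin{proof}
Suppose first that $F$ contains $\ASL_n(q)$, acting on $\F_q^n$, for any $n\geq2$ and any $q$ prime to $p$. Over $\overline{\F}_p$, the module $I$ is the direct sum of the non-trivial characters of the translation group, and $\SL_n(q)$ permutes these transitively. So $I$ is simple and non-trivial. As $\F_p^\Omega$ is the direct sum of $I$ and the constants, the assertion follows.

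In the other cases it suffices, by $2$-transitivity, to obtain one vector $\mathbf e_\omega-\mathbf e_{\omega'}$ from a vector $c$ with $c_1\neq c_2$. For type (b), choose a hyperplane missing the points $1$ and $2$, and an elation $f$ with that axis sending $1$ to $2$. Then $fc-c$ is non-zero, has sum zero, and is supported on the complement of the hyperplane. The stabilizer of the hyperplane induces a group containing $\ASL_{n-1}(q)$ on this complement, so the affine case applies.

For type (a), the vector $c'=(1\,2\,3)c-c$ is non-zero and supported on $\{1,2,3\}$. If $c'_j\neq0$, then $(j\,4\,5)c'-c'=c'_j(\mathbf e_4-\mathbf e_j)$.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $\PSL_n(q)\leq F\leq\PGL_n(q)$ with $n\geq3$, and let $p\mid q$. The characteristic vectors of the projective lines span a proper submodule $C$ of $\F_p^\Omega$ with $\kappa(C)=\F_p^2$.
\end{lemma}

\begin{proof}
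A line through $1$ has image $(1,0)$ under $\kappa$, and any other line has image $(0,1)$. A line meets the complement of a hyperplane in $0$ or $q$ points. So summation over that complement is a non-zero linear form vanishing on $C$.
\end{proof}

\begin{proposition}\label{prop:list}
Let $F_0,F_1$ be taken from (a)--(c). Then (A1) holds. If each field size involved is either prime or coprime to $m$, then the pair is admissible. The pair is wild if and only if one of its members is of type (b) with $\gcd(q,m)\neq1$.
\end{proposition}

\begin{proof}
Let $F$ be one of the two groups, and put $P=[F(1),F(1)]$. In the three cases, $P$ is $\Alt(d-1)$, $\F_q^{n-1}\rtimes\SL_{n-1}(q)$ and $\SL_n(q)$ respectively. So (A1) holds. The order of $F(1)/P$ divides $2$ for type (a), and divides $q-1$ for types (b) and (c).

\emph{The case covered by Lemma~\ref{lem:heart}.} The only proper submodules are $0$, the constants and $I$, and $\kappa$ maps none of them onto $\F_p^2$. If $p\nmid d$, then $\F_p^\Omega$ is semisimple, so the sum in (A2) is $\dim(\F_p^\Omega)^P=2$. If $p\mid d$, the composition factors are two trivial modules and the quotient of $I$ by the constants. As a $P$-module, that quotient consists of the vectors of sum zero on $\Omega\setminus\{1\}$. It has no non-zero fixed vector, because $p\nmid d-1$. The sum is again $2$.

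\emph{Wildness when $p\mid q$.} Type (b) is handled by Lemma~\ref{lem:lines}. For type (c), the translations form a regular $p$-subgroup. Hence every proper submodule is contained in $I$, and $\kappa(I)\neq\F_p^2$.

\emph{Condition (A2) when $q=p$.} Filter the functions on $\F_p^n$ by their degree as polynomials. The successive quotients are the homogeneous components $S^j$, for $0\leq j\leq n(p-1)$, of the algebra $\F_p[X_1,\dots,X_n]/(X_1^p,\dots,X_n^p)$. Each $S^j$ is a simple $\SL_n(p)$-module; see \cite{BS}. For type (c), these are the composition factors. Exactly two of them are one-dimensional, and the others have no non-zero $P$-fixed vector. So (A2) holds.

For type (b), $\F_p^\Omega$ consists of the scalar-invariant functions vanishing at the origin. Its composition factors are the $S^j$ with $j=p-1,2(p-1),\dots,n(p-1)$. Let the point $1$ be spanned by the first basis vector. Then $P$ is generated by the substitutions $X_l\mapsto X_l+\lambda X_k$, where $\lambda\in\F_p$, $k\neq1$ and $k\neq l$. The effect of such a substitution on a given element is a polynomial in $\lambda$ of degree less than $p$. So the element is fixed for all $\lambda$ if and only if it is killed by $X_k\,\partial/\partial X_l$.

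This operator maps distinct monomials to multiples of distinct monomials. It kills $X_1^{a_1}\cdots X_n^{a_n}$ exactly when $a_l=0$ or $a_k=p-1$. Since $n\geq3$, a non-constant monomial is killed by all these operators exactly when $a_2=\dots=a_n=p-1$. Its degree is a multiple of $p-1$ exactly when $a_1\in\{0,p-1\}$. The fixed spaces of the composition factors therefore have total dimension $2$.
\end{proof}

\end{document}
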